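\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tp}{\tilde{p}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Units and line bundles over generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Brzezi\'nski's theorem that certain $\ZZ$-graded algebras over the generalized Weyl algebras $\cB(p;q,0)$ are strongly graded, and that their homogeneous components are pairwise non-isomorphic exactly when $p$ has a non-zero root. The computation of the Chern-Connes pairing is replaced by an inspection of the units of a skew Laurent polynomial ring. As a result the theorem is obtained over every field and for every non-zero $q$, roots of unity included. The Chern numbers, which the proof no longer needs, are recovered in an appendix without recursion.
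\end{abstract}
\maketitle

\section{Introduction}
This note concerns line bundles over the non-commutative surfaces whose coordinate algebras are {\em generalized Weyl algebras} \cite{Bav}. Given a field $\KK$, a non-zero $q\in\KK$ and a non-zero polynomial $p$, let $\cB=\cB(p;q,0)$ be the algebra with generators $x,y,z$ and relations
\begin{equation}\label{rel.B}
xy=p(qz),\qquad yx=p(z),\qquad xz=qzx,\qquad yz=q^{-1}zy.
\end{equation}
For $\KK$ of characteristic zero and $p(0)=0$, Brzezi\'nski \cite[Theorem~3.7]{Brz:cir} realized $\cB$ as the degree-zero part of a strongly graded algebra $\cL=\bigoplus_{n\in\ZZ}\cL_n$, that is, as the base of a quantum circle bundle. Assuming that $q$ is not a root of unity, he also showed that the line bundles $\cL_n$ are pairwise non-isomorphic if and only if $p$ has a non-zero root. His proof constructs a strong connection and a cyclic trace, derives a recursion for the traces of the idempotents of the $\cL_n$, and evaluates the Chern-Connes pairing by induction. Index computations serve the same purpose for the quantum Hopf fibration \cite{Haj} and for quantum weighted projective lines \cite{AKL}. We know of no other proof of the general theorem, and the restriction on $q$ is retained in the sequel \cite[Section~2]{Brz:dif}.

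The proof given here (see Theorem~\ref{thm.main}) runs as follows. The grading is strong because two polynomials are coprime. An isomorphism $\cL_m\to\cL_n$ is then multiplication by a unit of degree $n-m$ (Lemma~\ref{lem.iso}). If $p$ has a non-zero root, all units are scalars (Lemma~\ref{lem.units}), so $m=n$. No trace, idempotent or $K$-group is involved. The order of $q$ and the characteristic of $\KK$ play no part, so both hypotheses are removed.

The ingredients have precedents. Hajac and Majid \cite[Appendix]{HajMaj} deduced that the quantum Hopf fibration is not cleft from the absence of non-scalar units, and Brzezi\'nski and Fairfax \cite[Section~3]{BF:tea} did the same for lens spaces over quantum teardrops. Lemma~\ref{lem.iso} belongs to the standard theory of strongly graded rings \cite{Dad}, \cite{NasVan}. Its case $m=0$ is in \cite[Lemma~3.2]{Brz:cir}, but the proof of the theorem there appeals to units only when $p$ has no non-zero root. The one-variable analogue of Lemma~\ref{lem.units} is noted by Su\'arez-Alvarez and Vivas \cite[Section~2]{SuaViv}. B\'ezout's identity is used to produce strong gradings in \cite[Section~4]{BF:not}, and the connection of \cite{Brz:cir} is an explicit instance of it. Our contribution is the observation that these elementary facts yield the whole theorem. All of them are proved below.

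The original argument has a by-product which is not part of the statement of the theorem: the Chern number of $\cL_n$ is $-n$. An appendix, on which nothing else depends, derives this formula for all $n$ at once.

\section{Preliminaries}
\subsection{Conventions.}
The field $\KK$ is arbitrary, and roots of polynomials are taken in its algebraic closure $\overline\KK$ (see Remark~\ref{rem.roots}). Algebras are associative with identity, and modules are left modules. For subspaces $U,V$ of an algebra, $UV$ is the span of the products $uv$ with $u\in U$, $v\in V$.

\subsection{Strongly $\ZZ$-graded algebras.}\label{sec.strong}
A graded algebra $\cL=\bigoplus_{n\in\ZZ}\cL_n$ is {\em strongly graded} if $\cL_m\cL_n=\cL_{m+n}$ for all $m,n$. We recall why it suffices to check that
\begin{equation}\label{crit}
1\in\cL_1\cL_{-1}\qquad\mbox{and}\qquad 1\in\cL_{-1}\cL_1.
\end{equation}
These conditions give $\cL_{-n}\cL_n\subseteq\cL_{-n}\cL_{\mp1}\cL_{\pm1}\cL_n\subseteq\cL_{-n\mp1}\cL_{n\pm1}$, so for each $n\in\ZZ$ there is a finite sum
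\begin{equation}\label{one}
1=\sum_i b_ia_i,\qquad b_i\in\cL_{-n},\quad a_i\in\cL_n.
\end{equation}
Hence every $a\in\cL_{m+n}$ equals $\sum_i(ab_i)a_i\in\cL_m\cL_n$. For $m=0$ this formula says that the $a_i$ and the maps $a\mapsto ab_i$ form a finite dual basis of $\cL_n$. Thus $\cL_n$ is a finitely generated projective $\cL_0$-module.

\subsection{The algebras $\cA(p;q_\pm)$.}\label{sec.A}
Fix $k\geq1$, a polynomial $p(z)=z^k\tp(z)$ with $\tp(0)\neq0$, and non-zero $q_\pm\in\KK$, and put $q=q_+q_-$. Following \cite{Brz:cir}, let $\cA=\cA(p;q_\pm)$ have generators $z_\pm,x_\pm$ and relations
\begin{equation}\label{rel.A}
\begin{gathered}
z_+z_-=z_-z_+,\qquad x_+x_-=\tp(z),\qquad x_-x_+=\tp(qz),\\
x_+z_\pm=q_\pm^{-1}z_\pm x_+,\qquad x_-z_\pm=q_\pm z_\pm x_-,
\end{gathered}
\end{equation}
where $z$ stands for $z_+z_-$. It is graded by $\deg z_\pm=\pm1$ and $\deg x_\pm=\pm k$. Its $k$-th Veronese subalgebra $\cA(p;q_\pm)^{(k)}$ is the graded algebra whose component of degree $n$ is $\cA_{kn}$.

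We use the standard embedding of a generalized Weyl algebra in a skew Laurent polynomial ring (cf.\ \cite[Section~2]{Kay}). Let $R=\KK[z_+,z_-]$, let $\sigma$ be the automorphism $z_\pm\mapsto q_\pm z_\pm$ of $R$, and let $S=\bigoplus_{j\in\ZZ}Rt^j$, with $tf=\sigma(f)t$ for $f\in R$. The elements $z_\pm$ and
\begin{equation}\label{embed}
x_-=t,\qquad x_+=\tp(z)t^{-1}
\end{equation}
of $S$ satisfy \eqref{rel.A}, so they define a homomorphism $\cA\to S$. By \eqref{rel.A}, $\cA$ is spanned over $R$ by $1$ and the $x_\pm^j$, $j\geq1$. The images of these are $1$ and non-zero elements of $Rt^{\mp j}$, hence are independent over the domain $R$. We may therefore regard $\cA$ as a subalgebra of $S$, and the monomials
\begin{equation}\label{basis}
z_+^az_-^bx_-^j\quad(a,b,j\geq0),\qquad z_+^az_-^bx_+^j\quad(a,b\geq0,\ j\geq1)
\end{equation}
form a basis of $\cA$. By \eqref{embed}, {\em in an element of $\cA$ the coefficient of each negative power of $t$ is divisible by $\tp(z)$}.

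\section{Units and non-degeneracy}
The theorem is stated in the terminology of \cite[Definition~3.1]{Brz:cir}.

\begin{definition}
A $\ZZ$-graded algebra $\cL$ is {\em projectively graded} if every $\cL_n$ is a projective $\cL_0$-module. It is moreover {\em non-degenerate} if these modules are finitely generated and pairwise non-isomorphic.
\end{definition}

\begin{lemma}\label{lem.iso}
If $\cL$ is strongly graded and $\cL_m\cong\cL_n$ as $\cL_0$-modules, then $\cL_{n-m}$ contains a unit of $\cL$.
\end{lemma}
\begin{proof}
Let $\phi:\cL_m\to\cL_n$ be an isomorphism, and write $1=\sum_ib_ia_i$ with $b_i\in\cL_{-m}$, $a_i\in\cL_m$. For $a\in\cL_m$ we have $ab_i\in\cL_0$, so
$$
\phi(a)=\phi\Big(\sum_iab_ia_i\Big)=au,\qquad\mbox{where}\quad u=\sum_ib_i\phi(a_i)\in\cL_{n-m}.
$$
In the same way $\phi^{-1}$ is right multiplication by some $v$. Then $a_iuv=a_i$, whence $uv=\sum_ib_ia_iuv=1$. By symmetry $vu=1$.
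\end{proof}

\begin{lemma}\label{lem.units}
If $\tp$ is not constant, then every unit of $\cA$ is a scalar.
\end{lemma}
\begin{proof}
Let $u,v\in\cA\subseteq S$ be mutually inverse. Since $R$ is a domain, the highest exponents of $t$ add under multiplication in $S$, and so do the lowest. Hence $u=ft^j$ and $v=gt^{-j}$ for some $j\in\ZZ$ and $f,g\in R$. As $f\sigma^j(g)=1$, the polynomials $f$ and $g$ are non-zero constants. Neither is divisible by $\tp(z)$, so neither $j$ nor $-j$ is negative. Thus $j=0$ and $u\in\KK$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $\KK$ be a field, let $p\in\KK[z]$ be a non-zero polynomial having $0$ as a root of multiplicity $k\geq1$, and let $q=q_+q_-$ with $q_\pm\in\KK\setminus\{0\}$. Put $\cL=\cA(p;q_\pm)^{(k)}$.
\begin{enumerate}
\item $\cL$ is strongly graded, and $\cL_0\cong\cB(p;q,0)$.
\item $\cL$ is projectively graded, and it is non-degenerate if and only if $p$ has a non-zero root.
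\end{enumerate}
\end{theorem}
\begin{proof}
(1) The ideal $\cL_1\cL_{-1}$ of $\cL_0$ contains $z_+^kz_-^k=z^k$ and $x_+x_-=\tp(z)$. The ideal $\cL_{-1}\cL_1$ contains $z_-^kz_+^k=z^k$ and $x_-x_+=\tp(qz)$. Since $\tp(0)\neq0$, each pair is coprime in $\KK[z]\subseteq\cL_0$. So both ideals contain $1$, which is \eqref{crit}.

By \eqref{rel.A},
$$
(x_-z_+^k)(z_-^kx_+)=p(qz),\qquad(z_-^kx_+)(x_-z_+^k)=p(z),\qquad x_\mp z=q^{\pm1}zx_\mp,
$$
so $x\mapsto x_-z_+^k$, $y\mapsto z_-^kx_+$, $z\mapsto z_+z_-$ defines a homomorphism $\cB\to\cL_0$. By \eqref{rel.B}, $\cB$ is spanned by the $z^ix^j$ ($i,j\geq0$) and the $z^iy^j$ ($i\geq0$, $j\geq1$). Up to non-zero scalars their images are $z_+^{i+kj}z_-^ix_-^j$ and $z_+^iz_-^{i+kj}x_+^j$. These are the degree-zero members of the basis \eqref{basis}, each occurring once, so the homomorphism is bijective.

(2) The $\cL_n$ are finitely generated and projective by (1) and Section~\ref{sec.strong}. If $p$ has no non-zero root, then $\tp$ is a non-zero constant. In this case $x_+$ is a unit by \eqref{rel.A}, and $a\mapsto ax_+$ is an isomorphism $\cL_0\to\cL_1$. If $p$ has a non-zero root, then $\tp$ is not constant. An isomorphism $\cL_m\cong\cL_n$ gives a unit of degree $n-m$ by Lemma~\ref{lem.iso}. This unit is a scalar by Lemma~\ref{lem.units}, so $m=n$.
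\end{proof}

\begin{example}
For $l\geq1$, take $p(z)=z^k\prod_{i=0}^{l-1}(1-s^{-2i}z)$ and $q_\pm=s^l$. These data describe quantum lens spaces over quantum weighted projective lines with deformation parameter $s$; see \cite[Example~3.8]{Brz:cir}. Theorem~\ref{thm.main} distinguishes the associated line bundles for every $s\neq0$. This includes the commutative case $s=k=l=1$, in which $\cL$ is the coordinate ring of $SL_2$.
\end{example}

\begin{remark}\label{rem.free}
If $p$ has a non-zero root and $n\neq0$, then $\cL_n$ is not free of any rank. Indeed, a basis $a_1,\ldots,a_r$ of $\cL_n$ can be used as the $a_i$ in \eqref{one}, and then $a_j=\sum_i(a_jb_i)a_i$ forces $a_jb_i=\delta_{ij}$. Since $S$ has no zero-divisors, $r=1$, which contradicts Theorem~\ref{thm.main}.
\end{remark}

\begin{remark}\label{rem.roots}
The convention that roots lie in $\overline\KK$ is implicit in \cite{Brz:cir}, where the absence of non-zero roots is used to conclude that $x_\pm$ are units. The `if' part of Theorem~\ref{thm.main}(2) covers in particular a root in $\KK$. The `only if' part requires the convention, since $p(z)=z(1+z^2)$ gives a non-degenerate algebra over the real numbers.
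\end{remark}

\appendix
\section{The Chern numbers}
Let $\cL$ be as in Theorem~\ref{thm.main} and identify $\cL_0$ with $\cB$. For any decomposition \eqref{one}, the matrix $E(n)=(a_ib_j)$ is an idempotent over $\cB$ representing $\cL_n$. If $\tau$ is a trace on $\cB$, the Chern-Connes pairing $\tau(\Tr E(n))=\tau(\sum_ia_ib_i)$ depends only on the class of $\cL_n$ in $K_0(\cB)$; see \cite[Section~III.3]{Con}.

Assume that $q$ is not a root of unity and that $\zeta$ is a non-zero root of $p$. As in \cite[Corollary~3.5]{Brz:cir}, define a linear map $\tau:\cB\to\overline\KK$ by $\tau(z^i)=\zeta^i/(1-q^i)$ for $i\geq1$, and by zero on the other members of the basis $z^ix^j$, $z^iy^j$. The recursion of \cite{Brz:cir} is avoided by choosing a decomposition \eqref{one} with two terms for each $n$.

\begin{proposition}
The map $\tau$ is a trace, and $\tau(\Tr E(n))=-n$ for all $n\in\ZZ$. In characteristic zero the $\cL_n$ therefore have distinct classes in $K_0(\cB)$.
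\end{proposition}
\begin{proof}
For $f\in\KK[z]$ and $n\geq1$,
\begin{equation}\label{tele}
\tau\big(f(z)-f(q^nz)\big)=\sum_{i=0}^{n-1}\big(f(q^i\zeta)-f(0)\big),
\end{equation}
since for a non-constant monomial this is the sum of a geometric progression.

To see that $\tau$ is a trace, it suffices to show that it vanishes on commutators with $x$, $y$ and $z$. Give these generators weights $1$, $-1$ and $0$. As $\tau$ vanishes in non-zero weights and the weight-zero part $\KK[z]$ is commutative, only
$$
[y,xf(z)]=[f(z)y,x]=(fp)(z)-(fp)(qz),\qquad f\in\KK[z],
$$
need be considered. On these $\tau$ vanishes by \eqref{tele}, because $p(\zeta)=p(0)=0$.

For $n=0$ the pairing is $\tau(1)=0$. Let $n\geq1$. By \eqref{embed}, $x_+^nx_-^n=P(z):=\prod_{i=0}^{n-1}\tp(q^{-i}z)$. As $P(0)\neq0$, there are $g,h\in\KK[z]$ with $gz^{kn}+hP=1$. The polynomial $f=hP$ satisfies
$$
f(0)=1,\qquad f(q^i\zeta)=0\quad(0\leq i<n),\qquad x_-^nh(z)x_+^n=f(q^nz).
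$$
Hence
\begin{align*}
1&=\big(q^{kn^2}g(q^nz)z_-^{kn}\big)\,z_+^{kn}+\big(x_-^nh(z)\big)\,x_+^n,\\
1&=\big(g(z)z_+^{kn}\big)\,z_-^{kn}+\big(h(z)x_+^n\big)\,x_-^n
\end{align*}
are decompositions \eqref{one} for $n$ and $-n$ respectively. Exchanging the two factors in each term gives $\Tr E(\pm n)=1\pm\big(f(z)-f(q^nz)\big)$. By \eqref{tele}, the value of $\tau$ on this element is $\mp n$.
\end{proof}

\end{document}
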